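\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{Optimal Approximate Colored Dominance Counting\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of estimating, within a factor $1\pm\vare$, how many distinct colors occur in an orthogonal query range. For dominance queries on $n$ points in three dimensions we obtain $O(n)$ space, with query time $O(\log\log U)$ on a word-RAM with coordinates in $\{1,\dots,U\}$, and $O(\log n)$ on a pointer machine. These bounds are optimal, and they hold with no dependence on $\vare$ down to $\vare=1/\mathrm{polylog}\,n$. The best previous query time was $O(\log n\log\log n)$, for constant $\vare$. For arbitrary $\vare$ we reduce a query to $O(1)$ exact uncolored counting queries on sets of size $\mathrm{poly}(\vare^{-1}\log n)$. We also determine the optimal dependence on $\vare$ for $3$-sided rectangle stabbing in the plane, and obtain $O(\log\log U)$ query time for general rectangles in two and three dimensions.
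\end{abstract}

\section{Introduction}

We are given a set $S$ of $n$ geometric objects, each carrying a color, and a parameter $\vare\in(0,1)$. A color is \emph{present} in a query if the query meets an object of that color. Write $k$ for the number of colors present. An \emph{approximate colored counting} structure must answer every query with a number between $(1-\vare)k$ and $(1+\vare)k$.

Our main subject is \emph{colored dominance search in $\IR^3$}, in which the objects are points and the query is an octant. Several planar problems are special cases of it. A point $(x,y)$ lies in the $3$-sided rectangle $[x_1,x_2]\times[y_1,\infty)$ exactly when $(x_1,-x_2,y_1)\le(x,-x,y)$ in every coordinate. Hence it includes $3$-sided range search and $3$-sided rectangle stabbing, as well as interval stabbing and planar dominance search.

\subsection{Previous work and background}

\paragraph{Uncolored counting.}
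Aronov and Har-Peled~\cite{ah08} reduce approximate counting to emptiness queries on random samples. For dominance in $\IR^3$ and constant $\vare$, shallow cuttings give linear space and logarithmic query time~\cite{ahz10}. For planar rectangles, Chan and Wilkinson~\cite{cw16} obtain $O(n\log\log n)$ space and $O(\log\log n)$ time in rank space.

\paragraph{Colored counting.}
The closest earlier work is that of Rahul~\cite{r17}, whose bounds appear in Table~\ref{tab}. For constant $\vare$, he solves $3$-sided rectangle stabbing in the plane with linear space and $O(\log\log U)$ time. For dominance in $\IR^3$ his structure needs $O(n\log^*n)$ space and $O(\log n\log\log n)$ time. Later, El-Zein, Munro and Nekrich~\cite{emn17} achieved constant time for approximate colored counting on a line. Gao~\cite{g23} gave an exact structure for planar colored dominance whose query time adapts to $k$.

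\paragraph{Colored reporting.}
The colors in an octant can be reported in linear space and $O(\log n/\log\log n+k)$ time by the stabbing structure of Chan, Nekrich, Rahul and Tsakalidis~\cite{cnrt18}. On the word-RAM this removes the factor $\log^*n$ from Rahul's space bound, but it does not change his query time. Chan, He and Nekrich~\cite{chn20} report the colors in $O(\log\log U+k\log\log n)$ expected time with $O(n\log n)$ space.

\subsection{Motivation}

An approximate count decides emptiness, and octant emptiness takes linear space and $O(\log\log U)$ time~\cite{c13}. The known methods have two obstacles to reaching this bound. First, they pass through $5$-sided rectangle stabbing, which requires $\Omega(\log n/\log\log n)$ time in near-linear space~\cite{p11}. Second, an estimate from a random sample is reliable for all queries only if about $\vare^{-2}\log n$ sampled colors are present, and listing that many colors is too slow. We therefore need to count polylogarithmically many colors exactly, without listing them.

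\subsection{Our results and techniques}

\subsubsection{Specific problems}

Throughout, $L=\log(1/\vare)/\log\log n$, and $\delta>0$ is an arbitrarily small constant.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|c|}
\hline
Problem & New results & Rahul~\cite{r17} & Model\\
\hline\hline
Dominance in $\IR^3$ & S: $n$ & S: $n\log^*n$ \ $(\dagger)$ & PM\\
(Theorem~\ref{thm:dom}) & Q: $\log n+\vare^{-\delta}$ & Q: $\log n\log\log n$ & \\
\cline{2-2}\cline{4-4}
 & S: $n\,(1+L^2\log\log n/\log n)$ & & WR\\
 & Q: $\log\log U+L^2$ & & \\
\hline
$3$-sided range search in $\IR^2$ & as for dominance in $\IR^3$ & S: $n$ & both\\
(Theorem~\ref{thm:dom}) & & Q: $\vare^{-2}\log n$ & \\
\hline
$3$-sided stabbing in $\IR^2$ & S: $n$ & S: $n$ \ $(\dagger)$ & WR\\
(Theorem~\ref{thm:stab}) & Q: $\log\log U+L$ (tight) & Q: $\log\log U$ & \\
\hline
$4$-sided range search in $\IR^2$ & S: $n\log^\delta n$ \ $(\dagger)$ & S: $n\log n$ & WR\\
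(Theorem~\ref{thm:box}) & Q: $\log\log U$ & Q: $\vare^{-2}\log n$ & \\
\hline
$6$-sided range search in $\IR^3$ & S: $n\log^{3+\delta}n$ \ $(\dagger)$ & S: $n\log^3n$ \ $(\dagger)$ & WR\\
(Theorem~\ref{thm:box}) & Q: $\log\log U$ & Q: $\log^4n\log\log n$ & \\
\hline
\end{tabular}
\caption{Space (S) and query time (Q), up to constant factors. A pair of bounds marked $(\dagger)$ assumes constant $\vare$. The last column gives the model of the new result: pointer machine (PM) or word-RAM (WR).}
\label{tab}
\end{table}

\paragraph{Dominance search in $\IR^3$.}
For any constant $c$ and all $\vare\ge\log^{-c}n$, our bounds equal those of uncolored emptiness, in both models. On the word-RAM the space stays linear down to $\vare=2^{-\sqrt{\log n}}$. At $\vare=1/(3n)$ the count becomes exact, and the bounds become those of JaJa, Mortensen and Shi~\cite{jms04} for exact uncolored counting.

\paragraph{Other ranges.}
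For $3$-sided rectangle stabbing we give matching upper and lower bounds over the whole range of $\vare$. For general rectangles in $\IR^2$ and $\IR^3$ and constant $\vare$, we reach the optimal query time.

\subsubsection{A general reduction}

The dominance bounds come from a reduction to exact \emph{uncolored} counting on small sets (Theorem~\ref{thm:red}). Its own cost is $O(n)$ space and $O(\log\log U)$ time, whatever the value of $\vare$. There is also a reduction in the opposite direction (Remark~\ref{rem:converse}). We do not prove that the term $L^2$ is optimal, but the two reductions show that this is a question about exact uncolored counting.

\subsubsection{Our techniques}

There are two new ingredients.
\begin{enumerate}
\item We locate a point among $K$ nested staircases in $\IR^3$ in $O(\log\log n)$ time. The space grows by a factor $\mathrm{poly}(K,\log n)$, so we can afford this only for sparse staircases.
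\item We distribute the edges of the staircases of the colors among small blocks, without duplication, and set aside a sparse set of edges. A rectangle that avoids the sparse set splits into few cells, each of which needs only two blocks.
\end{enumerate}

We also use several known ideas. Sampling whole colors is from Rahul~\cite{r17}, building on~\cite{ah08}. Capped counting as an intermediate problem appears in~\cite{cw16,g23}, and decomposing the union of the octants of one color goes back to Kaplan, Rubin, Sharir and Verbin~\cite{krsv08}. Interleaving a grid recursion with van Emde Boas steps is in the spirit of Chan's planar point location~\cite{c13}. Afshani, Nekrich and Staals~\cite{ans25} solve a problem related to our first ingredient, point location in the overlay of a few convex polytopes, in logarithmic time.

\paragraph{Paper organization.}
Section~\ref{sec:dom} derives the main theorem from a capped counting structure, which is built in Sections~\ref{sec:loc} and~\ref{sec:cap}. Section~\ref{sec:stab} treats $3$-sided rectangle stabbing and Section~\ref{sec:box} treats general rectangles. Section~\ref{sec:end} lists open problems.

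\section{Colored Dominance Search in $\IR^3$}\label{sec:dom}

\begin{theorem}\label{thm:dom}
Approximate colored dominance counting on $n$ points in $\IR^3$ can be solved with the following worst-case bounds, whose hidden constants do not depend on $\vare$.
\begin{enumerate}
\item[(A)] On a word-RAM, with coordinates in $\{1,\dots,U\}$: $O\bigl(n+nL^2\frac{\log\log n}{\log n}\bigr)$ space and $O(\log\log U+L^2)$ query time.
\item[(B)] On a pointer machine: $O(n)$ space and $O(\log n+\vare^{-\delta})$ query time.
\end{enumerate}
\end{theorem}

We obtain it from the following reduction.

\begin{theorem}\label{thm:red}
Given $S$ and $\vare$, one can build a structure of size $O(n)$ and a family of uncolored point sets in $\IR^3$, each of size at most $t=(\vare^{-1}\log n)^{O(1)}$ and of total size $O(n)$, with the following property. An approximate colored dominance query takes $O(1)$ exact dominance counting queries on these sets, plus $O(\log\log U)$ time on a word-RAM or $O(\log n)$ time on a pointer machine.
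\end{theorem}

\paragraph{Conventions.}
Preprocessing is randomized, but the finished structures are correct for every query. Words have $\Omega(\log(n+U))$ bits. We use linear-space structures for predecessor search in $O(\log\log U)$ time~\cite{w83} and for hashing in constant time~\cite{fks84}. The pointer machine can compare coordinates and add and subtract counts, and it uses binary search trees instead. If $U^6\le n$ then all answers can be tabulated, so we assume $\log\log n=O(\log\log U)$. We also assume $\vare\ge1/(3n)$, since at that value rounding gives the exact count.

Intervals and boxes consist of integer points. We write $p\le q$ for the coordinatewise order, and $(a,q]$ for $(a_x,q_x]\times(a_y,q_y]\times(a_z,q_z]$. After replacing coordinates by ranks, the points of $S$ have distinct coordinates in $[1,n]$ on each axis, and queries lie in $[0,n]^3$. Let $F(q)$ be the number of colors that have a point $p\le q$. This function is monotone. For an axis $d$ with unit vector $e_d$, let $\partial_df(p)=f(p)-f(p-e_d)$.

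\subsection{Staircases}

For $A\subseteq S$, let $f_A(q)=1$ if $p\le q$ for some $p\in A$, and $f_A(q)=0$ otherwise. Thus $F$ is the sum of $f_A$ over the color classes $A$.

\begin{lemma}\label{lem:stair}
The function $\partial_y\partial_zf_A$ is a sum of at most $3|A|$ terms, each equal to $+1$ or to $-1$ on one $x$-parallel segment and to $0$ elsewhere. Every point $p$ of such a segment has $f_A(p)=1$ and $f_A(p-e_y-e_z)=0$. In a plane of constant $x$, each segment has the $y$-coordinate of a point of $A$, and at most two segments have the same one. The function $\partial_x\partial_y\partial_zf_A$ is a sum of at most $6|A|$ signed unit points.
\end{lemma}

\begin{proof}
For fixed $x$, the set $\{f_A=1\}$ is a planar staircase. The function $\partial_y\partial_zf_A$ is $+1$ at its minimal points, $-1$ at the coordinatewise maxima of consecutive minimal points, and $0$ elsewhere. As $x$ increases, each point of $A$ creates at most three such corners. The lifetime of a corner is a segment with the stated properties, and $\partial_x$ turns a segment into at most two signed points.
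\end{proof}

The next bound uses the argument of Clarkson and Shor~\cite{cs89}, applied to colors.

\begin{lemma}\label{lem:level}
For $m$ colored points and an integer $J\ge2$, the set $\{F\ge J\}$ has $O(mJ^2)$ minimal points.
\end{lemma}

\begin{proof}
Let $p$ be minimal. For each axis $d$ there is an input point $s_d\le p$ that has the same $d$-coordinate as $p$ and whose color is absent at $p-e_d$. Since coordinates are distinct, $F(p)=J$, and $s_d$ is the only point of its color below $p$.

Keep each color with probability $1/J$, and let $A$ be the set of points kept. With probability at least $J^{-3}(1-1/J)^J\ge1/(4J^3)$, the points of $A$ below $p$ are exactly $s_x,s_y,s_z$ (some of which may coincide). In that case, for $\xi\in\{0,1\}^3$,
\[
f_A\bigl(p-(1,1,1)+\xi\bigr)=1-\prod_{s\in\{s_x,s_y,s_z\}}\Bigl(1-\prod_{d:\,s_d=s}\xi_d\Bigr),
\]
so $\partial_x\partial_y\partial_zf_A(p)=\pm1$. By Lemma~\ref{lem:stair}, the expected number of points at which this function is nonzero is at most $6m/J$. Hence there are at most $24mJ^2$ minimal points.
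\end{proof}

\subsection{Reduction to capped counting}\label{sec:sample}

For a set $P$ of points with positive integer weights, let $G_P(q)$ be the largest weight of a point $p\le q$ of $P$, or $0$ if there is none. The sets $\{G_P\ge j\}$ are nested staircases. The next two lemmas are proved in Sections~\ref{sec:loc} and~\ref{sec:cap}. Both also hold on a pointer machine, with $O(\log n)$ in place of $O(\log\log n)$.

\begin{lemma}[Nested staircases]\label{lem:loc}
Let $P$ consist of $N$ points of $[0,n]^3$ with weights in $[1,K]$, where $K\ge\log n$. Then $[0,n]^3$ can be partitioned into $(N+1)K^{O(1)}$ boxes on each of which $G_P$ is constant. A structure of size $(N+1)K^{O(1)}$ finds the box containing a query point in $O(\log\log n)$ time.
\end{lemma}

\begin{lemma}[Capped counting]\label{lem:cap}
Let $K\ge\log n$, and let $F$ be the color count of a subset of $S$ of size $m\ge1$. There are a structure of size $O(m)$ and uncolored point sets, each of size $K^{O(1)}$ and of total size $O(m)$, with the following property. Whenever $F(q)\le K$, the value $F(q)$ can be computed in $O(\log\log n)$ time plus $O(1)$ exact dominance counting queries on these sets.
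\end{lemma}

We now prove Theorem~\ref{thm:red}.

\paragraph{Samples.}
For large constants $c$ and $c'$, put
\[
J=\lceil c\log n\rceil,\qquad a=\lceil2\log(1/\vare)\rceil,\qquad i_0=a+\lceil c'\log\log n\rceil .
\]
For $0\le i\le\lceil\log n\rceil$, obtain $S_i$ by keeping each color with probability $2^{-i}$, and let $F_i$ be its color count. There are $(n+1)^3$ queries. By the Chernoff and union bounds, with probability at least $1-1/n$ the following hold for all $i$ and $q$, where $\nu=2^{-i}F(q)$:
\begin{enumerate}
\item[(1)] if $\nu\ge2J$ then $F_i(q)\ge J$, and if $\nu\le J/2$ then $F_i(q)<J$;
\item[(2)] if $\nu\ge2^aJ/2$ then $|F_i(q)-\nu|\le\vare\nu$.
\end{enumerate}
By Markov's inequality, with probability at least $1/2$ we have both $\sum_i|S_i|\le8n$ and $\sum_{i\ge i_0}|S_i|\le8n2^{-i_0}$. Fix samples with all these properties.

\paragraph{Data structure.}
Apply Lemma~\ref{lem:cap} to every nonempty $S_i$, with $K=8J2^{i_0}=\vare^{-2}\log^{O(1)}n$. This takes $O(n)$ space. Next, let $P$ contain, for each $i\ge i_0$, the minimal points of $\{F_i\ge J\}$ with weight $i$. Lemma~\ref{lem:level} gives $|P|=O(nJ^2/\log^{c'}n)$. Apply Lemma~\ref{lem:loc} to $P$, whose weights are at most $\lceil\log n\rceil$. This also takes $O(n)$ space if $c'$ is large enough.

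\paragraph{Query algorithm.}
Compute $i=G_P(q)$. It is the largest $i\ge i_0$ with $F_i(q)\ge J$, or $0$ if there is none. Let $k=F(q)$, and recall that $k\le n$.

If $i=0$, then (1) gives $k<2J2^{i_0}\le K$, and the structure for $S_0=S$ returns $k$.

Otherwise (1) gives $2^iJ/2<k<4J2^i$. For the sample $S_{i-a}$ this means $2^aJ/2<\nu<4J2^a$. By (2) we have $F_{i-a}(q)\le K$, so we can compute this value and return $2^{i-a}F_{i-a}(q)$. By (2) again, the error is at most $\vare k$. This proves Theorem~\ref{thm:red}.

\subsection{Counting in small sets}

The following is the structure of~\cite{jms04}, with its fan-out chosen according to $n$ and not according to the size of the set.

\begin{lemma}\label{lem:small}
Let $m\le t\le n^{O(1)}$ and $\lambda=\lceil\log t/\log\log n\rceil$. Given a shared table of size $O(n)$, exact dominance counting on $m$ points in $\IR^3$ takes $O(m+m\lambda^2\log\log n/\log n)$ space and $O(\log\log U+\lambda^2)$ time. In $\IR^2$ it takes $O(m)$ space and $O(\log\log U+\lambda)$ time.
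\end{lemma}

\begin{proof}
Predecessor searches reduce the task to counting the points with $x<X$, $y<Y$ and $z<Z$ in the rank space of the set. Write ranks with $O(\lambda)$ digits in base $b$, where $b=\Theta(\log^{1/4}n)$ is a power of two. For each pair $(i,j)$, list the points in order of the first $i$ digits of $x$, then the first $j$ digits of $y$, then $z$. For each point, record only the next digit of $x$ and the next digit of $y$. A list takes $O(m\log\log n)$ bits.

We can count in constant time the entries of a prefix of a list whose two digits lie in given ranges. To do so, store $O(b^2)$ counters every $\Theta(\log^2n)$ entries, store $O(b^2)$ relative counters of $O(\log\log n)$ bits every $\Theta(\log n/\log\log n)$ entries, and handle the remaining entries by the shared table. This adds $O(m)$ bits per list.

A point with $x<X$ and $y<Y$ first differs from $X$ at digit $i+1$, and from $Y$ at digit $j+1$, for exactly one pair $(i,j)$. The points that share these two prefixes with $X$ and $Y$ form a stretch of list $(i,j)$, and those with $z<Z$ form an initial part of it. Given this part, $O(1)$ prefix counts give the contribution of $(i,j)$. The stretch and its initial part for $(i,j+1)$ follow from those for $(i,j)$ by $O(1)$ prefix counts, and likewise for $(i+1,0)$ from $(i,0)$. The total time is $O(\lambda^2)$. In the plane there is one index, and hence $O(\lambda)$ lists.
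\end{proof}

In Theorem~\ref{thm:red} we have $\lambda=O(1+L)$, and Theorem~\ref{thm:dom}(A) follows. On a pointer machine, store each small set in a range tree of fan-out $t^\eta$, for a small constant $\eta$~\cite{bm80}. The tree has constant height and linear size, and it counts in $O(t^{2\eta}\log t)$ time. This is $O(\log n+\vare^{-\delta})$ if $\eta$ is small enough, which proves Theorem~\ref{thm:dom}(B).

\begin{remark}\label{rem:converse}
Take any family of point sets, each in its own rank space and of size at most $1/(3\vare)$. Place them in disjoint boxes along a diagonal on which $x$ increases and $y$ decreases, and give all points distinct colors. A query in one box sees only the points of that box. Its error is at most $1/3$, so rounding gives the exact count. Thus, for $\vare\le1/\log n$, Theorem~\ref{thm:red} is an equivalence, up to a polynomial change in the set size and an additive $O(\log\log U)$ in the time.
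\end{remark}

\section{Point Location among Nested Staircases}\label{sec:loc}

This section proves Lemma~\ref{lem:loc}. We construct a recursion tree of depth $O(\log\log n)$ in which a query follows a single path. We then show how to follow that path in constant amortized time per node.

\subsection{Recursion tree}

An \emph{instance} $(P,\ell)$ is a set of $N$ points with weights in $[1,\ell+1]$. Write $G=G_P$. The \emph{domain} of the instance is
\[
\Omega=\{q\in[0,n]^3:1\le G(q)\le\ell\},
\]
and the task is to partition $\Omega$ into boxes on which $G$ is constant. At the root we increase all weights by one, add the origin with weight $1$, and set $\ell=K+1$. The domain is then the whole cube. We keep only the heaviest point at each position, so $N\le(n+1)^3$. The value of $\ell$ will never increase.

\paragraph{Leaves.}
Let $c_0$ be a large constant. If $N\le c_0K^3$, start a slab at $0$ and at every coordinate of $P$, on each axis. The function $G$ is constant on each of the resulting $K^{O(1)}$ cells. Output the cells that lie in $\Omega$.

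\paragraph{The grid.}
Otherwise $\ell\le N^{1/3}$. Let $g=\lceil N^{1/6}\rceil$. On each axis, start a slab at $0$ and at every $\lceil N/g\rceil$-th coordinate of $P$, counted with multiplicity. Call a point \emph{interior} to a slab if it lies in the slab but not at its first coordinate. There are $O(g^3)$ cells, and at most $N/g$ points of $P$ are interior to any slab. Output the cells in $\Omega$ on which $G$ is constant. The cells on which $G$ is not constant will be divided among the children.

\paragraph{Types.}
Let $C$ be such a cell, with least and greatest points $\lo(C)$ and $\hi(C)$. Let $d_s$ be the number of multiples of $2^s$ in the interval $\bigl(G(\lo(C)),G(\hi(C))\bigr]$. The \emph{scale} of $C$ is the least $s\ge0$ with $d_{s+1}\le1$. For this $s$ we have $1\le d_s\le3$ and $2^s\le\ell+1$. The \emph{type} of $C$ consists of $s$ and the eight numbers $\lfloor G(v)/2^s\rfloor$, one for each vertex $v$ of $C$. These numbers determine $d_s$ and $d_{s+1}$, so any cell with the same eight numbers also has scale $s$. A type $\theta$ has three properties.

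\begin{enumerate}
\item[(T1)] \emph{If $p\le q\le p'$, and $p$ and $p'$ lie in cells of type $\theta$, then so does $q$.} Indeed, each of the eight numbers is monotone in the position of the cell.

\item[(T2)] \emph{There is an axis such that every line parallel to it meets at most one cell of type $\theta$.} Since $d_s\ge1$, the numbers increase strictly along some edge of the cell. Take the direction of that edge. If two cells of type $\theta$ lay on a line in this direction, the end of that edge in the first cell would be dominated by its start in the second. This contradicts monotonicity.

\item[(T3)] \emph{On the cells of type $\theta$, the values of $G$ lie in $V_\theta=[\alpha2^s,(\alpha+4)2^s)$,} where $\alpha$ is the least of the eight numbers. Any integer lies in $V_\theta$ for at most $4^8$ types of each scale.
\end{enumerate}

\paragraph{Clusters.}
Fix a type $\theta$, and suppose that the axis in (T2) is the $x$-axis. Let $P_\theta$ be the set of points of $P$ with weight in $V_\theta$. The \emph{load} of a cell of type $\theta$ is the number of points of $P_\theta$ that lie in its $z$-slab and are interior to its $y$-slab. By (T2) the loads sum to at most $|P_\theta|$. The cells of type $\theta$ in one $y$-slab have total load at most $N/g$.

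In each $x$-slab, collect the cells of type $\theta$ in increasing order of $y$, one $y$-slab at a time. Close the current \emph{cluster} as soon as its load reaches $N/g$. Every cluster then has load less than $2N/g$, and all clusters but the last of each $x$-slab have load at least $N/g$. A cluster is the part of its type that lies in a box, so (T1) holds for the cluster too.

\paragraph{Children.}
Let $Z$ be a cluster that meets $\Omega$, viewed as a set of points. Let $[v_1,v_2]=V_\theta\cap[1,\ell]$ and $\ell'=v_2-v_1+1\le\min(\ell,4\cdot2^s)$. Define
\[
G'(q)=\begin{cases}
G(q)-v_1+1&\text{if }q\in Z,\\
\ell'+1&\text{if $q\notin Z$ and $q$ dominates a point of $Z$},\\
0&\text{otherwise.}
\end{cases}
\]
On $Z$ the values of $G$ lie in $V_\theta\cap[0,\ell+1]$, so those of $G'$ lie in $[0,\ell'+1]$. By (T1), $G'$ is monotone. A \emph{corner} of $G'$ is a minimal point of one of the sets $\{G'\ge j\}$ with $j\ge1$. Let $P'$ be the set of corners, weighted by $G'$. Then $G_{P'}=G'$. The child for $Z$ is the instance $(P',\ell')$, whose domain is $Z\cap\Omega$. By induction, the boxes output at this node and below it partition $\Omega$, and $G$ is constant on each of them.

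\paragraph{Size of a child.}
Let $p$ be a corner of $G'$ in a cell $C$. If $C$ is not in $Z$, then $G'$ is constant on $C$, so $p=\lo(C)$.

Suppose that $C$ is in $Z$. Let $D$ be the set of axes on which $p$ is interior to its slab. Choose $p^*\in P$ with $p^*\le p$ and weight $G(p)$, so that $p^*\in P_\theta$. For $d\in D$ the point $p-e_d$ lies in $C$, and so $G(p-e_d)<G(p)$. Hence
\begin{equation}\label{eq:witness}
p^*_d=p_d\qquad\text{for all }d\in D.
\end{equation}
In particular, every coordinate of $P'$ is $0$ or a coordinate of $P$.

Call $p$ \emph{plain} if $C$ is not in $Z$ or $|D|\le1$. In the latter case $p$ lies on one of the three edges of $C$ at $\lo(C)$, and the corners on one edge have distinct weights. So a child has $O(g^3\ell)=O(N^{5/6})$ plain corners. Each cell belongs to at most one cluster, so all children together have $O(g^6+g^3\ell)=O(N)$ plain corners.

If $p$ is not plain, then by~\eqref{eq:witness} it lies on an axis-parallel line through $p^*$. Each of these three lines contains at most one corner in $Z$ at which $G$ equals the weight of $p^*$. If $D=\{y,z\}$, then $p^*$ is counted in the load of $C$. Otherwise $p^*$ is interior to the $x$-slab of $Z$. The number of corners that are not plain is therefore at most
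\[
\mathrm{load}(Z)+3\,\bigl|\{p^*\in P_\theta:\ p^*\text{ is interior to the $x$-slab of }Z\}\bigr|\ \le\ 5N/g .
\]
Now sum this bound over the clusters of type $\theta$. The first terms add up to at most $|P_\theta|$. The second term is at most $3\,\mathrm{load}(Z)$ unless $Z$ is last in its slab, and over the last clusters it adds up to at most $3|P_\theta|$. The sum is thus at most $7|P_\theta|$.

\paragraph{Space analysis.}
Every child has $N'=O(N^{5/6})$ points, which is at most $N^{6/7}$ if $c_0$ is large. So the depth is $O(\log\log n)$. By (T3),
\[
\sum_{\text{children}}N'\ell'\ \le\ O(N)\,\ell+\sum_{s:\,2^s\le\ell+1}4\cdot2^s\cdot7\cdot4^8N\ =\ O(N\ell).
\]
Thus the sum of $N\ell$ grows by a constant factor from one depth to the next, and by a factor $\log^{O(1)}n$ overall. A node stores a table of its cells, of size $O(\sqrt N)$ at an internal node and $K^{O(1)}$ at a leaf. Since $K\ge\log n$, the number of boxes and the size of these tables are as claimed in Lemma~\ref{lem:loc}.

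\subsection{Searching along a path}

A query must find its three slabs at every node of its path. On a pointer machine, binary search finds the cell in $O(\log N)$ time, and these costs form a geometric series with sum $O(\log n)$. On a word-RAM we spread one van Emde Boas search over the whole path.

\begin{lemma}\label{lem:path}
Consider a tree of depth $O(\log\log n)$ with a set $Y_v\subseteq[0,n]$ at each node $v$. Let $X_v$ be the union of the sets in the subtree of $v$, and let $N_v\ge\max(2,|X_v|)$. There is a structure of size
\[
\log^{O(1)}n\cdot\sum_v(|Y_v|+1)N_v^{1/4}
\]
that finds the predecessor of a number $q$ in $Y_v$, for all $v$ on a path from the root, in $O(\log\log n)$ total time. The path may be revealed one node at a time.
\end{lemma}

\begin{proof}
At the current node $v$ we maintain $b$-bit codes $c(q)$ and $c(\xi)$, for $\xi\in X_v$, such that $\xi\le q$ if and only if $c(\xi)\le c(q)$. Initially every number is its own code.

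While $b>8\lceil\log N_v\rceil$, split the codes into high and low halves. Look up the high half of $c(q)$ in a hash table of the high halves of the codes of $X_v$. If it is there, replace every high half by its rank in the table. If it is not there, delete all low halves. The invariant holds in both cases, and the new length is at most $\lceil b/2\rceil+\lceil\log N_v\rceil\le3b/4$. Hence there are $O(\log\log n)$ such steps on the entire path.

The codes of $X_v$ depend only on $v$ and on the sequence of outcomes (found or not found) so far. There are $\log^{O(1)}n$ such sequences, and we precompute the tables of $v$ for each of them. A query then updates only $c(q)$, in constant time per step. The hash tables fit in the stated space because $\sum_v|X_v|=O(\log\log n)\sum_v|Y_v|$.

Once $b\le8\lceil\log N_v\rceil$, we search a trie on the codes of $Y_v$ with fan-out $\Theta(N_v^{1/4})$. Each slot of a trie node holds either a child or the answer. The trie has constant depth and size $O((|Y_v|+1)N_v^{1/4})$.
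\end{proof}

Apply the lemma to each axis, with $Y_v$ the set of slab starts. All slab starts in the subtree of an instance are $0$ or coordinates of its $N$ points, so we may take $N_v=N+1$. An internal node contributes $O(gN^{1/4})=O(N)$ to the sum, and a leaf contributes $K^{O(1)}$. This completes the proof of Lemma~\ref{lem:loc}.

\section{Capped Colored Counting}\label{sec:cap}

This section proves Lemma~\ref{lem:cap}. Inside a box, $F$ is determined by the staircase vertices in the box and by the values of $F$ on three faces. Disjoint boxes share no vertices. A staircase edge, however, may cross many faces, and we cannot store it with each of them. We first show how faces can share their edges.

\subsection{Blocks of segments}

A \emph{window} is an axis-parallel rectangle in a plane of constant $x$.

\begin{lemma}\label{lem:block}
Let $E$ be a set of $N$ $x$-parallel segments in $[0,n]^3$, and let each point of each segment carry a label in $[1,K]$. Suppose that in every plane of constant $x$,
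\begin{enumerate}
\item[(i)] at most two segments have the same $y$-coordinate, and
\item[(ii)] no segment is strictly larger in both $y$ and $z$ than another with the same label.
\end{enumerate}
Let $T\ge1$ be an integer. Then one can cut each segment into at most two pieces, form disjoint blocks of at most $T^2$ pieces each, and mark $O(NK\log^2n/T)$ segments, so that the following holds. Every window that meets no marked segment can be divided by a grid of $O(K\log n)$ lines so that, for each cell, two blocks contain all the pieces that meet it.
\end{lemma}

\begin{proof}
Cut each segment at the middle of the smallest dyadic interval containing its $x$-range. The right piece is a prefix of a dyadic interval and the left piece is a suffix of one. A single point counts as a prefix. We treat the prefixes and obtain one block per cell. The suffixes are symmetric, and we overlay the two grids. Marking a piece means marking its segment.

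Let $h=O(\log n)$ be the number of dyadic lengths, and let $D(u)$ be the largest dyadic interval with left end $u$. A piece that starts at $x=u$ ends in $D(u)$. If $u'\in D(u)$ and $u'\ne u$, then $D(u')\subsetneq D(u)$. Let $E(u)$ be the set of pieces that start in $D(u)$. Call $u$ and $D(u)$ \emph{large} if $|E(u)|>T$, and \emph{small} otherwise. At most $hN/T$ values are large.

\medskip\noindent\emph{Groups and tubes.}
For each large $u$, sort the pieces that start exactly at $u$ by increasing $y$, breaking ties by decreasing $z$. Cut this list into \emph{groups} of $T$ pieces, the last possibly smaller. There are $O(hN/T)$ groups in all.

For each group and each label that it has at $x=u$, let $\rho$ be the bounding rectangle, in the $yz$-plane, of the pieces of the group with that label. Say that a piece lies \emph{over} $\rho$ if its $(y,z)$-position is in $\rho$. Mark a longest piece over $\rho$ that starts at $u$, and let $r$ be its right end. While some piece over $\rho$ starts in $[u,r]$ and ends after $r$, mark the one that ends last and move $r$ to its end. The final box $[u,r]\times\rho$ is a \emph{tube} of the group. It has two properties:
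\begin{enumerate}
\item[(a)] every cross-section $\{x\}\times\rho$ of the tube meets a marked piece;
\item[(b)] every piece of $E(u)$ that meets the tube lies inside it.
\end{enumerate}
Let $u=u_1,u_2,\dots$ be the starts of the pieces marked for one tube. We have $u_{i+1}>u_i$, since otherwise the $(i+1)$-th piece would have been chosen in place of the $i$-th. Also $u_{i+1}$ is at most the end of the $i$-th piece, so it lies in $D(u_i)$. The intervals $D(u_i)$ therefore shrink strictly, and a tube marks at most $h$ pieces. All tubes together mark $O(Kh^2N/T)$ pieces.

\medskip\noindent\emph{Blocks.}
A group at $u$ \emph{holds} the pieces of $E(u)$ that lie inside its tubes. These include its own pieces. The group is \emph{heavy} if it holds more than $T^2$ pieces, and \emph{light} otherwise. A piece belongs to $E(u)$ for at most $h$ values of $u$, and by (i) at most two groups at each $u$ hold it. So there are at most $2hN/T^2$ heavy groups. Mark their own pieces, of which there are at most $2hN/T$.

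Order the light groups by decreasing $|D(u)|$, breaking ties arbitrarily. Each light group has a block, and a piece held by some light group goes to the block of the first such group. Any remaining unmarked piece starts at a small value. It goes to a block associated with the maximal small interval that contains its start. Every block has at most $T^2$ pieces.

\medskip\noindent\emph{Dividing a window.}
Let $W=\{x_0\}\times R$ be a window that meets no marked piece. If a tube $[u,r]\times\rho$ meets $W$, then $\rho\not\subseteq R$ by (a). So $\rho$ is crossed by one of the four lines that bound $R$, taken at half-integer coordinates. There are at most $h$ choices of $u$, because $x_0\in D(u)$.

Fix $u$ and a label. By (ii), the pieces with this label appear in the sorted list with $y$ nondecreasing and $z$ nonincreasing. The rectangles $\rho$ bound consecutive stretches of this sequence, so each of the four lines crosses at most one of them. Hence at most $4Kh$ tubes meet $W$. Divide $W$ along their sides. Each resulting cell $W'$ is contained in every tube that it meets.

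Suppose first that $W'$ lies in no tube of a light group. Then a piece that meets $W'$ is unmarked and is held by no light group. It therefore belongs to the block of the maximal small interval containing $x_0$.

Otherwise, let $\Gamma$ be the first light group with a tube containing $W'$, and say that $\Gamma$ is at $u$. Let $e$ be a piece that meets $W'$ and starts at $u'$. Both $D(u)$ and $D(u')$ contain $x_0$, so they are nested. Suppose that $D(u')\supsetneq D(u)$. Then $u'$ is large, and the group of $e$ is light because $e$ is unmarked. That group precedes $\Gamma$, and its tube around $e$ contains $W'$, a contradiction. So $e\in E(u)$, and by (b) the group $\Gamma$ holds $e$. Any light group that holds $e$ has a tube containing $W'$, and so does not precede $\Gamma$. Hence $e$ belongs to the block of $\Gamma$.
\end{proof}

\subsection{Final structure}

Let $T=K^c$ for a large constant $c$. Apply Lemma~\ref{lem:stair} to each color class. This expresses $\partial_x\partial_y\partial_zF$ as a sum of at most $6m$ signed points, the \emph{vertices}, and $F(q)$ is the sum of the signs of the vertices below $q$. A signed sum over a box takes $O(1)$ dominance counting queries, if positive and negative points are kept in separate sets. If $m<T$ we simply store the vertices. Assume from now on that $m\ge T$.

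\paragraph{Edges.}
Lemma~\ref{lem:stair} also gives at most $3m$ signed $x$-parallel segments. Shorten each one to its initial part on which $F\le K$, and label each point $p$ of it by $F(p)$. Every such point satisfies
\begin{equation}\label{eq:edge}
F(p-e_y-e_z)<F(p).
\end{equation}
Condition (i) of Lemma~\ref{lem:block} holds by Lemma~\ref{lem:stair}, since input coordinates are distinct. For condition (ii), let $p$ and $p'$ lie on segments, with $p'\ge p+e_y+e_z$. Then $F(p')>F(p'-e_y-e_z)\ge F(p)$, so their labels differ.

Apply Lemma~\ref{lem:block}, and do the same for the other two axes. This marks $O(mK^3/T)$ segments. Store each block as a set of signed points: a piece with $x$-range $[u,r]$ and sign $\sigma$ gives a point of sign $\sigma$ at $x=u$ and a point of sign $-\sigma$ at $x=r+1$. The sum of the signs of the pieces of a block that meet a given window then takes $O(1)$ dominance counting queries.

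\paragraph{Boxes.}
For each marked segment and each label on it, put the first point with that label into a set $P$, with the label as its weight. Then $|P|=O(mK^4/T)$. We have $G_P\le F$ everywhere, with equality on the marked segments.

Apply Lemma~\ref{lem:loc} to $P$. Call a vertex \emph{inner} for a box $[a,b]$ if it lies in $(a,b]$. Subdivide each box by starting a new box at the $x$-coordinate of every $T$-th inner vertex, in $x$-order. This adds at most $6m/T$ boxes, and each box now has at most $T$ inner vertices. Store these vertices as a signed set with the box.

The \emph{$x$-face} of a box $[a,b]$ is its intersection with the plane $x=a_x$. Consider the window
\[
W=\{a_x\}\times(a_y,b_y]\times(a_z,b_z].
\]
It meets no marked $x$-parallel segment. Indeed, a point $p\in W$ on such a segment would satisfy
\[
G_P(p-e_y-e_z)\le F(p-e_y-e_z)<F(p)=G_P(p)
\]
by~\eqref{eq:edge}, although $G_P$ is constant on the box and the box contains both points.

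So Lemma~\ref{lem:block} divides $W$ into cells $\{a_x\}\times(y_i,y_{i+1}]\times(z_j,z_{j+1}]$, where $y_0=a_y$ and $z_0=a_z$. Store two block pointers with each cell. On each line $y=y_i$ or $z=z_j$ of the face, the function $F$ is nondecreasing. Store its steps up to the value $K$ in a predecessor structure. Treat the $y$-face and the $z$-face in the same way.

\paragraph{Query algorithm.}
Let $F(q)\le K$. Find the box $[a,b]$ containing $q$, by Lemma~\ref{lem:loc} and one predecessor search. The sum of the signs of the vertices in $(a,q]$ equals the alternating sum of $F$ over the eight corners of $[a,q]$. We get this signed sum from the inner vertices of the box. One of the eight corners is $q$. Each of the other seven lies on one of the three faces and has $F\le K$.

It remains to evaluate $F$ at such a point, say $p=(a_x,y,z)$. If $p$ lies on a stored line, one predecessor search suffices. Otherwise locate its cell $(i,j)$ and use
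\[
F(p)=F(a_x,y_i,z)+F(a_x,y,z_j)-F(a_x,y_i,z_j)+\sum_{p'\in\{a_x\}\times(y_i,y]\times(z_j,z]}\partial_y\partial_zF(p').
\]
The first three terms are values on stored lines. Every $p'$ in the sum has $F(p')\le K$, so shortening the segments has not affected the sum. It is therefore the sum of the signs of the pieces that meet this rectangle. All these pieces lie in the two blocks of the cell, so the sum takes $O(1)$ counting queries.

\paragraph{Analysis.}
A query uses one point location, $O(1)$ predecessor searches and $O(1)$ counting queries. The sets of inner vertices and the blocks have size $O(T^2)=K^{O(1)}$ each, and $O(m)$ in total. The faces of a box take $O(K^2\log^2n)=O(K^4)$ space. Together with point location, they take $(mK^4/T+1)K^{O(1)}$ space, where the exponent does not depend on $c$. Since $m\ge T=K^c$, this is $O(m)$ for large $c$. This completes the proof of Lemma~\ref{lem:cap}, and with it the proofs of Theorems~\ref{thm:dom} and~\ref{thm:red}.

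\section{$3$-sided Rectangle Stabbing in 2d}\label{sec:stab}

The next theorem settles the dependence on $\vare$ in~\cite[Theorem~1]{r17}.

\begin{theorem}\label{thm:stab}
For every $\vare$, approximate counting for colored $3$-sided rectangle stabbing, and hence for colored planar dominance search, can be solved on a word-RAM with $O(n)$ space and $O(\log\log U+L)$ query time.

Conversely, let $U=n^2$ and $1/n\le\vare\le1/2$. Any structure with $n\log^{O(1)}n$ words of $O(\log n)$ bits needs $\Omega(\log\log U+L)$ query time, even for uncolored planar dominance search.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We use the structure of Section~\ref{sec:sample}, and replace Lemma~\ref{lem:cap} by the following capped structure, in the manner of~\cite{r17,g23}.

Decompose the union of the rectangles of each color into linearly many disjoint $3$-sided rectangles $[x_1,x_2]\times[y,\infty)$. Then $F(q)$ is the number of rectangles containing $q$. Cut the plane into vertical slabs at every $K$-th of the values $x_1$ and $x_2+1$. For each slab, keep the at most $K$ rectangles that meet it without spanning it, and the $K$ lowest rectangles that span it. These lists have linear total size. If $F(q)\le K$, then the list of the slab of $q$ includes every rectangle containing $q$. Their number is
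\[
\#\{x_1\le q_x,\ y\le q_y\}-\#\{x_2<q_x,\ y\le q_y\},
\]
counted over the list. The planar case of Lemma~\ref{lem:small}, with $\lambda=O(1+L)$, gives the stated bounds.

\medskip\noindent\emph{Lower bound.} We use two known results for this amount of space. First, given $n$ red and blue keys in $[1,n^2]$, finding the color of the predecessor of a query needs $\Omega(\log\log n)$ time~\cite{pt06}. Second, exact planar dominance counting in rank space needs $\Omega(\log n/\log\log n)$ time~\cite{p11}. Let $\tau$ be the query time of approximate counting.

Map each maximal interval $[l,r]$ of queries with a red predecessor to the point $(l,U+1-r)$. The point $(q,U+1-q)$ dominates one of these points exactly when the predecessor of $q$ is red. So $\tau=\Omega(\log\log U)$.

For the second term we may assume $b=\lfloor1/(3\vare)\rfloor\ge2$. Build the planar lists of Lemma~\ref{lem:small} on $n$ points, in base $b$. An exact query then needs $O(\log n/\log b)$ counts of the entries of a list prefix whose digit is below a given value. Store these counts for the prefix lengths divisible by $b$, in $O(n)$ words per list. What remains is a dominance count in a set of at most $b$ points. By the layout of Remark~\ref{rem:converse}, one approximate structure per list answers all such counts exactly. Hence $\tau\log n/\log b=\Omega(\log n/\log\log n)$, that is, $\tau=\Omega(L)$.
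\end{proof}

The lower bound applies to every problem in Table~\ref{tab}, since each of them contains planar dominance search.

\section{Colored Orthogonal Range Search in $\IR^2$ and $\IR^3$}\label{sec:box}

\begin{theorem}\label{thm:box}
For constant $\vare$, approximate colored counting in axis-parallel rectangles can be solved on a word-RAM in $O(\log\log U)$ time, with $O(n\log^\delta n)$ space in $\IR^2$ and $O(n\log^{3+\delta}n)$ space in $\IR^3$.
\end{theorem}

We cover the query by a constant number of simpler ranges. Their counts cannot be added, since they may share colors. Instead we compute a distinct-elements sketch of each range, in the tradition of~\cite{fm85}. Sketches were earlier applied to colored range queries in~\cite{lps05}.

\subsection{Unions of ranges}

Let $S$ be in rank space. Let $\mathcal A$ be a family of nonempty subsets of $S$ of total size $N$, where $n\le N\le n^{O(1)}$, and let $\mathcal B$ be a family of rectangles. A \emph{part} is either the intersection of a member of $\mathcal A$ with a $3$-sided range of any orientation (an octant in $\IR^3$), or the intersection of $S$ with a member of $\mathcal B$.

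\begin{lemma}\label{lem:union}
There is a structure of $O(N\log^\delta n+|\mathcal B|\log^2n)$ words of $O(\log n)$ bits with the following property. Given at most eight parts whose union is $S\cap Q$ for a rectangle $Q$, it approximates the number $k$ of colors in $Q$ in $O(\log\log n)$ time.
\end{lemma}

\begin{proof}
Build Theorem~\ref{thm:dom} with error $1/2$ on every member of $\mathcal A$, for every orientation, and store the counts of the members of $\mathcal B$. The largest estimate among the parts lies in $[k/16,3k/2]$. So we either learn that $k=0$, or find $j\ge1$ with $k\le2^j\le48k$.

\medskip\noindent\emph{Sketches.}
For each of the $O(\log n)$ possible values of $j$, draw $M=\Theta(\vare^{-2}\log n)$ independent samples of the colors at rate $2^{-j}$. Each color gets the vector in $\{0,1\}^M$ that says which samples contain it. The \emph{sketch} of a point set is the sum of the vectors of its distinct colors.

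If $k\le2^j$, each entry of the sketch of $S\cap Q$ is zero with probability $\pi=(1-2^{-j})^k\ge1/4$. There are $n^{O(1)}$ rectangles. So with high probability, for all $Q$ and $j$ with $k\le2^j$, the fraction $\hat\pi$ of zero entries is within $\vare/400$ of $\pi$, and at most $2M$ colors of $Q$ have a nonzero vector. For our choice of $j$, the estimate $\ln\hat\pi/\ln(1-2^{-j})$ then has error at most $2^j\cdot8\vare/400\le\vare k$. We tabulate these estimates.

The sum of the sketches of the parts has the same zero entries as the sketch of $S\cap Q$, and its entries are at most $16M$. Pack a vector into an integer with fields of $O(\log M)$ bits, and compute modulo a power of two. A vector occupies $O(\log\log n)$ words. We can therefore add or subtract vectors, and count zero fields by table lookup, in $O(\log\log n)$ time.

\medskip\noindent\emph{Computing the sketch of a part.}
The sketches for $\mathcal B$ are stored. For each member of $\mathcal A$, each orientation and each $j$, apply Lemma~\ref{lem:cap} with $K=2M$ to the points whose vector is nonzero. A hash table gives access to the nonempty structures. Their expected total number of points is $O(N)\sum_j\min(1,M2^{-j})=O(N\log M)$. We fix samples that achieve this bound and the properties above.

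The structure of Section~\ref{sec:cap} can return the sum of the vectors of the colors present, in place of their number. Keep its boxes, grids and blocks, and multiply the sign of each vertex and piece by the vector of its color. The identities used by the query are linear, so they remain valid. On a stored line the set of colors present only grows, so the vector sum changes only at the stored steps of $F$.

The counting queries become vector sums over sets of at most $t=\log^{O(1)}n$ points. In such a set, write ranks with $O(1)$ digits in base $b=\lceil t^\eta\rceil$. For every triple of prefixes that occurs, store in a hash table the $O(b^3)$ dominance sums over the next three digits. A query adds up $O(1)$ stored vectors, one for each triple of prefix lengths. The total space is $O(Nb^3(\log\log n)^2)$, which is $O(N\log^\delta n)$ for a small constant $\eta$.
\end{proof}

\subsection{Final structures}

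\paragraph{Three dimensions.}
Let $\mathcal A$ consist of the nonempty intersections of $S$ with dyadic boxes, indexed by a hash table. Then $N=O(n\log^3n)$. On each axis, split the query at the middle of the smallest dyadic interval that contains its side. This gives at most eight parts, and Lemma~\ref{lem:union} proves the three-dimensional case.

\paragraph{Two dimensions.}
We use the grid recursion of Alstrup, Brodal and Rauhe~\cite{abr00}. Let $\gamma>1/2$ be a constant close to $1/2$, and let $C$ be a large constant. A node with $\nu>\log^Cn$ points divides them into columns of $\lceil\nu^\gamma\rceil$ points, and also into rows of that size. Every column and every row is a child.

Each node works in its own rank space, with words of $O(\log\nu)$ bits. An internal node stores Lemma~\ref{lem:union}. Here $\mathcal A$ is the set of columns and rows, and $\mathcal B$ is the set of rectangles made of grid cells whose width and height, in cells, are powers of two. Since $|\mathcal B|=O(\nu^{2-2\gamma}\log^2\nu)$, this takes $O(\nu\log^{1+\delta}\nu)$ bits. A leaf stores the three-dimensional structure, in $\nu(\log\log n)^{O(1)}$ bits.

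To recover coordinates, a point at depth $i$ stores its index in the ancestor at depth $\max(0,i-\lceil\delta\log\log n\rceil)$. The depth is $O(\log\log n)$, so $O(1)$ such jumps reach the root. Each node stores the $x$-order and the $y$-order of its points, and keeps every $\lceil\log n\rceil$-th coordinate in a predecessor structure. A predecessor search and a binary search then convert a query coordinate to the rank space of any given node in $O(\log\log n)$ time. Finally, we apply Lemma~\ref{lem:path} to the column and row boundaries of the internal nodes, with $N_v=\nu+1$.

\paragraph{Query algorithm.}
Using Lemma~\ref{lem:path} for each of the four sides of the query, descend as long as the query falls within a single column or a single row. Convert the query to the rank space of the node reached. If this node is a leaf, query its structure. Otherwise the query is the union of $3$-sided ranges in two columns and two rows, and of one rectangle of whole cells. That rectangle is the union of at most four members of $\mathcal B$, so Lemma~\ref{lem:union} applies. The total time is $O(\log\log n)$.

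\paragraph{Space analysis.}
At depth $i$ the nodes contain at most $2^in$ points in total, and $\log\nu=O(\gamma^i\log n)$. Each of these points takes $O(\gamma^i\log^{1+\delta}n)$ bits, including its index in the ancestor. Since $i\le\log\log n/\log(1/\gamma)+1$, we have $(2\gamma)^i=O(\log^\delta n)$ if $\gamma$ is close enough to $1/2$. The total is $O(n\log^{1+2\delta}n\log\log n)$ bits.

The structure of Lemma~\ref{lem:path} and the pointers to children take $\log^{O(1)}n\cdot\sum_v\nu^{3/4}$ words, where the sum is over internal nodes. This is at most $n\log^{O(1)-C/4}n$, which is $O(n)$ for large $C$. Replacing $\delta$ by $\delta/3$ completes the proof of Theorem~\ref{thm:box}.

\section{Conclusion and Future Work}\label{sec:end}

For dominance in $\IR^3$, estimating the number of colors costs no more than testing emptiness, even at inverse polylogarithmic error. We leave three questions open.
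\begin{enumerate}
\item For very small $\vare$, our bounds for dominance in $\IR^3$ are $\Omega(\log\log U+L)$ and $O(\log\log U+L^2)$. Which is correct? By Remark~\ref{rem:converse}, this is a question about exact uncolored counting.
\item Planar rectangle emptiness takes $O(\log\log U)$ time with $O(n\log\log n)$ space~\cite{clp11}. Can the space in Theorem~\ref{thm:box} be lowered to match?
\item Our structures can be built in expected polynomial time, by checking the samples against all queries. Can they be built in near-linear time?
\end{enumerate}

\end{document}
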